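\documentclass[10pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Uniqueness for One-Dimensional Subdiffusion\\ with Measurements Taken After the Excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a subdiffusion equation on an interval, driven by one boundary input and observed at a sequence of times after the input has stopped. Cen, Jin, Kian, Soccorsi, Zarouf and Zhou proved that these observations determine the fractional order, the length of the interval, the piecewise constant density and the potential. We give a short, self-contained proof of their theorem, and of its Neumann counterpart under weaker assumptions. The Laplace transform of the flux is expressed through the Weyl function. Liouville's theorem shows that two Weyl functions producing the same data differ by a constant, and a Phragm\'en--Lindel\"of argument then identifies the coefficients. Neither Mittag-Leffler functions nor any inverse spectral theorem is used.
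\end{abstract}

\section{Introduction}
This note concerns the recovery of a one-dimensional subdiffusive medium from a single boundary experiment. Let $\ell,T>0$ and $\alpha\in(0,1)$, and let $q,\rho\in L^\infty(0,\ell)$ satisfy
\begin{equation}\label{coef}
q\ge0,\qquad 0<c_0\le\rho\le C_0\qquad\mbox{in }(0,\ell).
\end{equation}
The model is
\begin{equation}\label{ibvp}
\begin{cases}
\rho(x)\partial_t^\alpha u-\partial_x^2u+q(x)u=0,&\mbox{in }(0,\ell)\times(0,T),\\
u(0,t)=g(t),\quad Bu(\cdot,t)=0,&\mbox{for }t\in(0,T),\\
u(\cdot,0)=0,&\mbox{in }(0,\ell),
\end{cases}
\end{equation}
where either $By=y(\ell)$ (the Dirichlet case) or $By=y'(\ell)$ (the Neumann case). Here $\partial_t^\alpha=I^{1-\alpha}\partial_t$ is the Caputo derivative, and $I^\beta$ is convolution on $(0,\infty)$ with $t^{\beta-1}/\Gamma(\beta)$; see \cite{Jin} for background. The input is switched off before the final time: for some $\delta\in(0,T)$,
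\begin{equation}\label{input}
g\in W^{1,1}(0,T),\qquad g(0)=0,\qquad g\not\equiv0,\qquad g=0\ \mbox{ in }(T-\delta,T).
\end{equation}
The inverse problem asks for $(\alpha,\ell,\rho,q)$, given the flux $\partial_xu(0,t_n)$ along an increasing sequence of times $t_n\in(T-\delta,T)$ tending to $T$.

For observations that overlap the excitation, uniqueness of the potential was obtained by Rundell and Yamamoto \cite{RY} and by Jin and Zhou \cite{JZ}, through Gel'fand--Levitan theory. Kian \cite{Kian} separated excitation and observation in time, using a specially designed input. Janno and Kian \cite{JK} and Yamamoto \cite{Yam} recovered sources from observations made after the source has stopped acting. The problem above was solved by Cen, Jin, Kian, Soccorsi, Zarouf and Zhou \cite{Cen}. They expand the flux in a series of Mittag-Leffler functions, compute the jump of its Laplace transform across the negative axis, and extract eigenvalues and norming constants from that jump. The coefficients are then identified by an inverse spectral theorem of Sini \cite{Sini}. Our purpose is to replace this chain, including its last link, by a direct argument.

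Section \ref{sec:main} states the results and compares the method with earlier ones. Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:proof} contains the uniqueness proofs.

\section{Main results and discussions}\label{sec:main}
As usual, ``piecewise'' refers to a partition into finitely many intervals. A piecewise $C^1$ function is $C^1$ up to the ends of each interval and may jump between intervals. The first result is \cite[Theorem 2.1]{Cen}.

\begin{theorem}\label{t1}
Let $g$ satisfy \eqref{input}. For $j=1,2$, let $\alpha_j\in(0,1)$ and $\ell_j>0$, and let $q_j,\rho_j\in L^\infty(0,\ell_j)$ satisfy \eqref{coef}, with $\rho_j$ piecewise constant. Let $u_j$ be the corresponding weak solution of \eqref{ibvp} in the Dirichlet case. Then $\partial_xu_j(0,\cdot)$ is continuous in $(T-\delta,T)$. If
\begin{equation}\label{data}
\partial_xu_1(0,t_n)=\partial_xu_2(0,t_n),\qquad n\in\N,
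\end{equation}
for an increasing sequence $t_n\in(T-\delta,T)$ tending to $T$, then $(\alpha_1,\ell_1,\rho_1,q_1)=(\alpha_2,\ell_2,\rho_2,q_2)$.
\end{theorem}

The same method applies to the other boundary condition.

\begin{theorem}\label{t2}
Theorem \ref{t1} remains true in the Neumann case. In that case the densities may also be piecewise $C^1$ instead of piecewise constant, provided that $q_1=q_2$ in $(0,\min(\ell_1,\ell_2))$.
\end{theorem}

This contains \cite[Theorem 2.2]{Cen}, where the densities are $C^1$, the potentials have a positive lower bound on some open set, and either $\rho_1=\rho_2\equiv1$, or $q_1=q_2$ and $\rho_1(0)=\rho_2(0)$.

The proofs rest on two observations. First, the Laplace transform of the flux is $m(p^\alpha)\hat g(p)$, where $m$ is the Weyl function. The data make $m_1(p^{\alpha_1})-m_2(p^{\alpha_2})$ meromorphic in $\C$, and an energy estimate shows that it grows sublinearly. It is therefore constant, and no jump or residue has to be computed. Second, to pass from $m$ to the coefficients one needs only upper bounds for solutions of an ordinary differential equation. These follow from Gronwall's inequality, and the jumps of $\rho$ merely change the constants. Apart from these estimates, we use only textbook facts about Laplace transforms, holomorphic functions and regular Sturm--Liouville equations.

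Several ideas are borrowed. The reduction to a compactly supported difference of fluxes, and the identification of $\alpha$ from small $p$, are taken from \cite{Cen}; the former appears for source problems in \cite{JK}. Constructing solutions by a contour integral is standard, see \cite{Jin,KSY}. Applying the Phragm\'en--Lindel\"of principle to a cross product of solutions is the device of Bennewitz's proof of the local Borg--Marchenko theorem \cite{Ben01}. That it tolerates an entire difference of Weyl functions is known from \cite{KST}. For general weights, the spectral measure determines the equation up to a Liouville transformation, as shown by Paley--Wiener and de Branges theory in \cite{Ben03,EGNT}. Step 3 below obtains this transformation directly in our setting. None of these results is invoked in the proofs.

\section{Analysis of the direct problem}\label{sec:direct}
Throughout this section \eqref{coef} holds and $B$ is either of the two boundary operators. Constants $C$ may depend on the coefficients, but not on $x,t,z,k$ or $p$.

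\subsection{Preliminaries}
We use the same notion of solution as \cite{Cen}.

\begin{defn}
A weak solution of \eqref{ibvp} is a function $u\in W^{1,1}(0,T;H^{-1}(0,\ell))\cap L^1(0,T;H^2(0,\ell))$ such that $u(\cdot,0)=0$ and, for a.e.\ $t$, the boundary conditions hold and $\partial_t^\alpha u+\rho^{-1}(-\partial_x^2u+qu)=0$ in $H^{-1}(0,\ell)$.
\end{defn}

For $z\in\C$, let $\theta(\cdot,z)$ and $\phi(\cdot,z)$ be the solutions of
\begin{equation}\label{ode}
y''=(q+z\rho)y\qquad\mbox{in }(0,\ell)
\end{equation}
with $\theta(0)=\phi'(0)=1$ and $\theta'(0)=\phi(0)=0$. They are entire functions of $z$ with values in $H^2(0,\ell)\subset C^1([0,\ell])$. Wherever $B\phi(\cdot,z)\ne0$, define the Weyl function and the Weyl solution by
\[
m(z)=-\frac{B\theta(\cdot,z)}{B\phi(\cdot,z)},\qquad \psi(\cdot,z)=\theta(\cdot,z)+m(z)\phi(\cdot,z).
\]
Thus $\psi(0)=1$, $\psi'(0)=m$, $B\psi=0$, and the Wronskian is $\phi'\psi-\phi\psi'=1$.

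\begin{lem}\label{weyl}
Let $\gamma\in(0,\pi)$. The functions $m$ and $\psi$ are holomorphic near the closed sector $S_\gamma=\{re^{i\omega}:r\ge0,\ |\omega|\le\gamma\}$, and on this sector
\begin{equation}\label{sector}
|m(z)|\le C(1+|z|)^{1/2},\qquad \|\psi(\cdot,z)\|_{L^2}\le C(1+|z|)^{-1/4},\qquad \|\psi(\cdot,z)\|_{H^2}\le C(1+|z|).
\end{equation}
On $[0,\ell)$ we have $\psi>0$ if $z\ge0$, and $\psi'<0$ if $z>0$. Moreover, for $z\ge0$,
\begin{equation}\label{green}
\psi'(x,z)\psi(x,0)-\psi(x,z)\psi'(x,0)=-z\int_x^\ell\rho\,\psi(\cdot,z)\psi(\cdot,0).
\end{equation}
\end{lem}

\begin{proof}
For $z=re^{i\omega}\in S_\gamma$ put
\[
a(y,v)=\int_0^\ell \big(y'\bar v'+(q+z\rho)y\bar v\big),\qquad N(y)^2=\int_0^\ell\big(|y'|^2+(q+r\rho)|y|^2\big).
\]
Then $|a(y,v)|\le N(y)N(v)$, and $|a(y,y)|\ge\Re\big(e^{-i\omega/2}a(y,y)\big)\ge\cos(\gamma/2)N(y)^2$. If $B\phi=0$, integration by parts gives $a(\phi,\phi)=0$, contradicting $\phi'(0)=1$. This proves holomorphy.

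Let $v(x)=\max(1-x/\varepsilon,0)$ with $\varepsilon=\ell(1+r)^{-1/2}$, so that $N(v)^2\le C(1+r)^{1/2}$. Integration by parts gives $-m=a(\psi,\psi)=a(\psi,v)$, whence
\[
\cos(\gamma/2)N(\psi)^2\le|m|\le N(\psi)N(v).
\]
Therefore $|m|+N(\psi)^2\le C(1+r)^{1/2}$. This yields the first two bounds in \eqref{sector}, the range $r\le1$ being covered by continuity. The third then follows from \eqref{ode}.

For $z\ge0$ the function $\psi$ is real, and
\[
-\psi(x)\psi'(x)=\int_x^\ell\big(\psi'^2+(q+z\rho)\psi^2\big).
\]
At a zero $x<\ell$ of $\psi$ this would give $\psi'(x)=0$, hence $\psi\equiv0$. So $\psi>0$ on $[0,\ell)$, and the identity gives the sign of $\psi'$. Finally, both sides of \eqref{green} have the same derivative and vanish at $\ell$.
\end{proof}

The next lemma measures growth and decay in terms of $\tau(x)=\int_0^x\sqrt\rho$.

\begin{lem}\label{growth}
If $\rho$ is piecewise $C^1$, then for $x\in[0,\ell]$,
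\begin{align}
|\theta(x,k^2)|+|k\phi(x,k^2)|&\le Ce^{\tau(x)\Re k},&&|k|\ge1,\ \Re k\ge0,\label{up}\\
0\le\psi(x,k^2)&\le Ce^{-\tau(x)k},&&k\ge1.\label{down}
\end{align}
\end{lem}

\begin{proof}
Write $\sigma=\sqrt\rho$. If $y$ solves \eqref{ode} with $z=k^2$, then on each piece $E=|y'|^2+|k|^2\rho|y|^2$ satisfies
\[
E'=2\Re\big[(q+2\rho k\Re k)\,y\bar y'\big]+|k|^2\rho'|y|^2\le(2\sigma\Re k+C)E,
\]
because $k^2+|k|^2=2k\Re k$ and $2|k|\sigma|yy'|\le E$. For $k\ge1$, Lemma \ref{weyl} gives $\eta:=k\sigma\psi-\psi'\ge k\sigma\psi\ge0$, and on each piece
\[
\eta'=-k\sigma\eta+(k\sigma'-q)\psi\le(-k\sigma+C)\eta.
\]
At each of the finitely many jumps of $\rho$, both $E$ and $\eta$ are multiplied by at most $C_0/c_0$. By Gronwall's inequality,
\[
E(x)\le CE(0)e^{2\tau(x)\Re k},\qquad \eta(x)\le C\eta(0)e^{-\tau(x)k}.
\]
Taking $y=\theta$ and $y=\phi$ gives \eqref{up}. Since $\eta(0)=k\sigma(0)-m(k^2)\le Ck$ by \eqref{sector}, we also get \eqref{down}.
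\end{proof}

\subsection{Well-posedness}
We write $\hat f$ for the Laplace transform and $*$ for convolution on $(0,\infty)$. Powers of $p\in\C\setminus(-\infty,0]$ take their principal values, so that $p^\alpha\in S_{\alpha\pi}$. We recall the standard inversion lemma with its proof.

\begin{lem}\label{inv}
Let $V$ be holomorphic in $\C\setminus(-\infty,0]$ with values in a Banach space, and let $\|V(p)\|\le C(|p|^{-1}+|p|^{-\beta})$ for some $\beta\in(0,1)$. Then $V=\hat f$ in $\{\Re p>0\}$, where $f$ is holomorphic in $\{|\arg t|<\pi/4\}$ and $\|f(t)\|\le C(1+t^{\beta-1})$ for $t>0$.
\end{lem}

\begin{proof}
Let $\Gamma_r$ be the boundary of $\{|\zeta|>r,\ |\arg\zeta|<3\pi/4\}$, oriented upwards, and set $f(t)=\frac1{2\pi i}\int_{\Gamma_r}e^{\zeta t}V(\zeta)\d\zeta$. The integral converges locally uniformly for $|\arg t|<\pi/4$ and is independent of $r>0$. The choice $r=1/t$ gives the bound. For $r<\Re p$, Fubini's theorem and Cauchy's formula give $\hat f(p)=\frac1{2\pi i}\int_{\Gamma_r}(p-\zeta)^{-1}V(\zeta)\d\zeta=V(p)$.
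\end{proof}

By \eqref{sector}, the lemma applies in $H^2(0,\ell)$ with $\beta=1-\alpha$ and in $L^2(0,\ell)$ with $\beta=\alpha/4$. It provides an $H^2$-valued function $U$ and an $L^2$-valued function $K$ with
\[
\hat U(p)=p^{-1}\psi(\cdot,p^\alpha),\qquad \hat K(p)=\psi(\cdot,p^\alpha).
\]
From now on $g$ satisfies \eqref{input} and is extended by zero to an element of $W^{1,1}(0,\infty)$.

\begin{proposition}\label{wp}
Problem \eqref{ibvp} has exactly one weak solution. It is the restriction to $(0,T)$ of $u=U*g'$, and $\hat u(p)=\hat g(p)\psi(\cdot,p^\alpha)$ for $\Re p>0$.
\end{proposition}

\begin{proof}
We have $e^{-\varepsilon t}u\in L^1(0,\infty;H^2)$ for all $\varepsilon>0$, and the formula for $\hat u$ follows from $\widehat{g'}=p\hat g$. It shows that $u=K*g$. Hence $u\in W^{1,1}(0,T;L^2)$, $u(0)=0$, $\partial_tu=K*g'$ and $\widehat{\partial_t^\alpha u}=p^\alpha\hat u$. The equation and boundary conditions for $u$ now follow from those for $\psi$, by injectivity of the Laplace transform.

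The operator $A=\rho^{-1}(-\partial_x^2+q)$ with boundary conditions $y(0)=By=0$ has an orthonormal basis of eigenfunctions in $L^2(0,\ell;\rho\d x)$. If $w$ is the difference of two weak solutions, applying $I^\alpha$ to its equation gives $w=-I^\alpha Aw$ in $L^1(0,T;L^2)$. The component $b(t)$ of $w$ along an eigenfunction with eigenvalue $\lambda$ thus satisfies $b=(-\lambda)^nI^{n\alpha}b$ for every $n$. Since $I^{n\alpha}$ has norm at most $T^{n\alpha}/\Gamma(n\alpha+1)$ on $L^1(0,T)$, we get $b=0$. Hence $w=0$.
\end{proof}

\subsection{Time-analyticity}
\begin{proposition}\label{flux}
The flux $f(t)=\partial_xu(0,t)$ of $u=U*g'$ is integrable on $(0,T)$ and analytic in $(T-\delta,\infty)$. For $\Re p>0$ it satisfies $\hat f(p)=m(p^\alpha)\hat g(p)$.
\end{proposition}

\begin{proof}
The functional $y\mapsto y'(0)$ is bounded on $H^2(0,\ell)$, which gives integrability and the formula for $\hat f$. For $t>T-\delta$ we have $f(t)=\int_0^{T-\delta}\partial_xU(0,t-s)g'(s)\d s$. By Lemma \ref{inv}, this integral is holomorphic for $|\arg(t-T+\delta)|<\pi/4$.
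\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec:proof}
A subscript $j$ marks the objects of Section \ref{sec:direct} attached to $(\alpha_j,\ell_j,\rho_j,q_j)$. Continuity of the fluxes follows from Proposition \ref{flux}, so we assume \eqref{data} and identify the parameters.

\subsection{Proof of Theorem \ref{t1}}
There are four steps. The first three hold for piecewise $C^1$ densities and for either boundary condition.

\medskip
\noindent{\it Step 1: Liouville's theorem.}
The function $h=f_1-f_2$ is analytic in $(T-\delta,\infty)$, and its zeros $t_n$ accumulate at $T$. So it vanishes on that interval, and $\hat h$ is entire. Since $\hat g$ is entire and not identically zero, $M=\hat h/\hat g$ is meromorphic in $\C$. By Proposition \ref{flux} and analytic continuation,
\[
M(p)=m_1(p^{\alpha_1})-m_2(p^{\alpha_2}),\qquad p\in\C\setminus(-\infty,0].
\]
By \eqref{sector}, $|M(p)|\le C(1+|p|)^{1/2}$ on this dense subset of $\C$. Hence $M$ has no poles, and by Liouville's theorem it equals a constant $c$.

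\medskip
\noindent{\it Step 2: The order.}
Letting $p\downarrow0$ gives $c=m_1(0)-m_2(0)$, so that $m_1(p^{\alpha_1})-m_1(0)=m_2(p^{\alpha_2})-m_2(0)$ for $p>0$. By \eqref{green} at $x=0$,
\[
m_j(p^{\alpha_j})-m_j(0)\sim-p^{\alpha_j}\int_0^{\ell_j}\rho_j\,\psi_j(\cdot,0)^2\qquad\mbox{as }p\downarrow0.
\]
Both integrals are positive. Thus $\alpha_1=\alpha_2$, and $m_1(z)-m_2(z)=c$ for all $z\ge0$.

\medskip
\noindent{\it Step 3: Matching the two intervals.}
By symmetry we may assume $\tau_1(\ell_1)\le\tau_2(\ell_2)$. Define the increasing map $\xi=\tau_2^{-1}\circ\tau_1:[0,\ell_1]\to[0,\ell_2]$. Fix $x\in[0,\ell_1]$ and consider the entire function
\[
F(z)=\phi_1(x,z)\theta_2(\xi(x),z)-\theta_1(x,z)\phi_2(\xi(x),z)-c\,\phi_1(x,z)\phi_2(\xi(x),z).
\]
By \eqref{up}, $|F(k^2)|\le C|k|^{-1}e^{2\tau_1(x)\Re k}$ for $|k|\ge1$ and $\Re k\ge0$. Hence $F$ has order at most $1/2$. Taking $k$ imaginary, we see that $F(z)\to0$ as $z\to-\infty$. For $z\ge0$, Step 2 gives
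\[
F(z)=\phi_1(x,z)\psi_2(\xi(x),z)-\psi_1(x,z)\phi_2(\xi(x),z).
\]
Since $\tau_2(\xi(x))=\tau_1(x)$, the exponentials in \eqref{up} and \eqref{down} cancel in both products, so $|F(k^2)|\le C/k$ for $k\ge1$.

An entire function of order less than $1$ that is bounded on $\R$ is constant, by the Phragm\'en--Lindel\"of principle in the upper and lower half-planes \cite[Chapter VI, \S4]{Con} and Liouville's theorem. Therefore $F\equiv0$. Dividing by the positive functions $\psi_j$, we obtain
\begin{equation}\label{ratio}
\frac{\phi_1}{\psi_1}(x,z)=\frac{\phi_2}{\psi_2}(\xi(x),z),\qquad x\in[0,\ell_1),\ z\ge0.
\end{equation}
Now differentiate in $x$, using $(\phi_j/\psi_j)'=\psi_j^{-2}$ and the definition of $\xi$. For $z\ge0$ and all but finitely many $x$,
\begin{equation}\label{key}
\sqrt{\frac{\rho_1(x)}{\rho_2(\xi(x))}}=\xi'(x)=\frac{\psi_2(\xi(x),z)^2}{\psi_1(x,z)^2}.
\end{equation}

\medskip
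\noindent{\it Step 4: The coefficients and the length.}
Take $z=1$ in \eqref{key}. The left side is piecewise constant, while the right side is continuous on $[0,\ell_1)$ and equals $1$ at $x=0$. So both sides equal $1$. Hence $\xi(x)=x$ and $\ell_1\le\ell_2$, and on $(0,\ell_1)$ we have $\rho_1=\rho_2$ and $\psi_1(\cdot,1)=\psi_2(\cdot,1)>0$. Equation \eqref{ode} then gives $q_1=q_2$ on $(0,\ell_1)$. Finally, $\psi_2(\ell_1,1)=\psi_1(\ell_1,1)=0$, whereas $\psi_2(\cdot,1)>0$ on $[0,\ell_2)$. Thus $\ell_1=\ell_2$. \qed

\begin{remark}
The memory of the equation enters in Step 1. Because $\alpha<1$, the map $p\mapsto p^\alpha$ sends the whole slit plane into a sector that avoids the poles of $m$. For $\alpha=1$ these poles lie on the slit, and the bound on $M$ is no longer available.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}
Steps 1--3 apply unchanged. For piecewise constant densities so does Step 4, except that we conclude from $\psi_2'(\ell_1,1)=0$ and from $\psi_2'(\cdot,1)<0$ on $[0,\ell_2)$.

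Suppose now that the densities are piecewise $C^1$ and that $q_1=q_2$ on the shorter interval. For $z\ge0$ the condition $\psi_j'(\ell_j)=0$ excludes $\psi_j(\ell_j)=0$. So $\psi_j>0$ on $[0,\ell_j]$, and \eqref{ratio} extends to $x=\ell_1$. Put $R_j=\psi_j(\cdot,1)/\psi_j(\cdot,0)$. By \eqref{green}, $R_j'$ vanishes at $\ell_j$ and nowhere else, and by \eqref{key}, $R_1=R_2\circ\xi$. Taking the left derivative at $\ell_1$ gives $\xi(\ell_1)=\ell_2$.

From here on let $z=0$. The Wronskian gives $\psi_j(\ell_j)=1/\phi_j'(\ell_j)$, so \eqref{ratio} at $x=\ell_1$ reads
\[
(\phi_1\phi_1')(\ell_1)=(\phi_2\phi_2')(\ell_2).
\]
The functions $\phi_j\phi_j'$ agree on the shorter interval. They are strictly increasing, since their derivatives are $\phi_j'^2+q_j\phi_j^2$ and $q_j\ge0$ implies $\phi_j'\ge1$. Hence $\ell_1=\ell_2$, and so $q_1=q_2$, $\phi_1=\phi_2$ and $\psi_1=\psi_2$. As $\phi_1/\psi_1$ is strictly increasing, \eqref{ratio} gives $\xi(x)=x$. Then \eqref{key} gives $\rho_1=\rho_2$. \qed

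\begin{thebibliography}{99}

\bibitem{Ben01}
C.~Bennewitz.
\newblock A proof of the local Borg--Marchenko theorem.
\newblock {\em Comm. Math. Phys.}, 218:131--132, 2001.

\bibitem{Ben03}
C.~Bennewitz.
\newblock A Paley--Wiener theorem with applications to inverse spectral theory.
\newblock In {\em Advances in Differential Equations and Mathematical Physics}, Contemp. Math. 327, pages 21--31. AMS, Providence, 2003.

\bibitem{Cen}
S.~Cen, B.~Jin, Y.~Kian, \'E.~Soccorsi, R.~Zarouf, and Z.~Zhou.
\newblock Inverse coefficient problem for one-dimensional subdiffusion with data on disjoint sets in time.
\newblock arXiv:2403.11599, 2024.

\bibitem{Con}
J.~B. Conway.
\newblock {\em Functions of One Complex Variable I}.
\newblock Springer, New York, second edition, 1978.

\bibitem{EGNT}
J.~Eckhardt, F.~Gesztesy, R.~Nichols, and G.~Teschl.
\newblock Inverse spectral theory for Sturm--Liouville operators with distributional potentials.
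\newblock {\em J. Lond. Math. Soc. (2)}, 88:801--828, 2013.

\bibitem{JK}
J.~Janno and Y.~Kian.
\newblock Inverse source problem with a posteriori boundary measurement for fractional diffusion equations.
\newblock {\em Math. Methods Appl. Sci.}, 46(14):15868--15882, 2023.

\bibitem{Jin}
B.~Jin.
\newblock {\em Fractional Differential Equations}.
\newblock Springer, Cham, 2021.

\bibitem{JZ}
B.~Jin and Z.~Zhou.
\newblock Recovering the potential and order in one-dimensional time-fractional diffusion with unknown initial condition and source.
\newblock {\em Inverse Problems}, 37(10):105009, 2021.

\bibitem{Kian}
Y.~Kian.
\newblock Simultaneous determination of different class of parameters for a diffusion equation from a single measurement.
\newblock {\em Inverse Problems}, 38(7):075008, 2022.

\bibitem{KSY}
Y.~Kian, \'E.~Soccorsi, and M.~Yamamoto.
\newblock On time-fractional diffusion equations with space-dependent variable order.
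\newblock {\em Ann. Henri Poincar\'e}, 19:3855--3881, 2018.

\bibitem{KST}
A.~Kostenko, A.~Sakhnovich, and G.~Teschl.
\newblock Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials.
\newblock {\em Int. Math. Res. Not.}, 2012(8):1699--1747, 2012.

\bibitem{RY}
W.~Rundell and M.~Yamamoto.
\newblock Uniqueness for an inverse coefficient problem for a one-dimensional time-fractional diffusion equation with non-zero boundary conditions.
\newblock {\em Appl. Anal.}, 102(3):815--829, 2023.

\bibitem{Sini}
M.~Sini.
\newblock On the one-dimensional Gelfand and Borg--Levinson spectral problems for discontinuous coefficients.
\newblock {\em Inverse Problems}, 20(5):1371--1386, 2004.

\bibitem{Yam}
M.~Yamamoto.
\newblock Uniqueness for inverse source problems for fractional diffusion-wave equations by data during not acting time.
\newblock {\em Inverse Problems}, 39(2):024004, 2023.

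\end{thebibliography}
\end{document}
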